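\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}

\title{Theoretically exact time reversal from spatially and temporally reduced photoacoustic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse source problem of photo- and thermoacoustic tomography in free space, with a variable speed of sound and with data measured for a finite time on a part of a convex surface. For complete data, iterated time reversal is known to yield the source as a convergent Neumann series. For partial data this has been an open problem. We obtain such a series in every geometry that satisfies the visibility condition, by treating the detector surface as a screen in open space. A refinement of the method has an error operator that is both compact and a strict contraction. We also show that the standard partial data series, in which the missing data are cut off and the iterates are projected onto the visible region, can diverge. This happens for a spherical surface with an arbitrarily small opening and a smooth, radial, non-trapping speed of sound.
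\end{abstract}

\section{Introduction}

In photo- and thermoacoustic tomography (PAT/TAT) a short electromagnetic pulse heats the tissue, and the resulting pressure wave is recorded outside the object \cite{KuKu}. The usual model is
\begin{equation}
\begin{cases}
p_{tt}=c^{2}(x)\Delta p,\quad x\in\R^{n},\\
p(0,x)=f(x),\quad p_{t}(0,x)=0.
\end{cases}
\label{E:wave}
\end{equation}
Throughout the paper $n\geq2$, and $\Omega$ is a bounded, open, convex region with smooth boundary $\Gamma$. The speed $c$ is known, smooth and positive, and equals 1 outside $\Omega$. The source $f\in H^1(\R^n)$ is supported in a given compact set $\Omega_{0}\subset\Omega$. The detectors do not disturb the wave, and they occupy a relatively open \textbf{observation surface} $S\subset\Gamma$. The \textbf{inverse source problem} is to find $f$ from
\[
g=p|_{[0,T]\times S}.
\]

The case $S=\Gamma$ is well understood. For constant speed and special surfaces there are closed form inversion formulas, such as those of \cite{FPR,XW}. For variable speed and general surfaces, Stefanov and Uhlmann \cite{SU} found an exact solution based on time reversal. They solve the wave equation in $\Omega$ backwards from $t=T$, with boundary values $g$, starting from the harmonic extension of $g(T,\cdot)$. If $Ag$ is the result at $t=0$ and $Kf=f-Ag$ is the error, then
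\begin{equation}
f=\sum_{j=0}^{\infty}K^{j}Ag. \label{E:series}
\end{equation}
Here $\|K\|<1$ when $T$ exceeds half the length of the longest ray in $\Omega$, and $K$ is also compact when $T$ exceeds the whole length \cite{SU,SU2,QSUZ}. Our purpose is to obtain a solution with both properties from data that are reduced in space and in time as far as stability permits.

\section{Formulation of the problem}

A \emph{ray} is a unit speed geodesic of the metric $c^{-2}dx^{2}$. The pair $(S,T)$ satisfies the \textbf{visibility condition} if every ray that lies in $\Omega_{0}$ at $t=0$ meets $S$ at some time $t\in(-T,T)$. Up to the borderline case, this condition is necessary and sufficient for Lipschitz stability \cite{SU,QSUZ}. It is therefore the natural hypothesis for an exact reconstruction formula.

Do and Kunyansky \cite{DK} gave exact formulas for bounded open surfaces and constant speed. They need $\Omega_0$ to be far from the opening $\Gamma\setminus S$, and their region is smaller than the visible one. For a hemisphere it is empty. The method of \cite{EHK} is designed for the visible region, but is exact only up to a smooth error. Landweber and conjugate gradient iterations for the normal equation converge under the visibility condition \cite{HN}, but their first step is not an approximate inverse. When the object is enclosed in a reflecting cavity, so that a boundary condition is known on $\Gamma\setminus S$, convergent time reversal series for partial data are available \cite{NK,CO}.

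In free space, Qian, Stefanov, Uhlmann and Zhao \cite{QSUZ} multiply the data by a smooth cut-off supported in $S$ and use the result in (\ref{E:series}). On the visible region their error operator is the sum of an operator of norm at most $1/2$ and a compact one. The series works well in simulations, but its convergence was left open in \cite{QSUZ}, a gap also pointed out in \cite{DK}. Palacios \cite[Section 5.2.2]{Pal} notes that no time reversal series has been proved to converge in this setting, and describes the obstacle: no boundary condition on $\Gamma\setminus S$ is known to control the energy of the error.

We avoid this obstacle by imposing no condition on $\Gamma\setminus S$. The backward wave is computed on both sides of $S$, and passes freely through the opening. This leads to the following results.

\begin{itemize}
\item Under the visibility condition alone, $f$ is given by a series (\ref{E:series}) with $\|K\|<1$ (Theorem~\ref{T:main}).
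\item Under the same condition, a two-pass version has an error operator that is also compact (Theorem~\ref{T:compact}). Its first term is thus a parametrix, and its iteration is exact.
\item The cut-off series, with iterates projected onto the functions supported in $\Omega_0$, can diverge under the visibility condition (Theorem~\ref{T:diverge}).
\end{itemize}

The harmonic extension and the energy argument follow \cite{SU}, and the projection onto $\Omega_0$ comes from \cite{SU2}. Prescribing the pressure only at the detectors is common in computations \cite{kWave}, and was studied for cavities in \cite{HK,SY}. Averaging over the final time is due to Stefanov and Yang \cite{SY}; we also average over the position of the edge of the screen.

Section~\ref{S:screen} introduces time reversal on a screen. The inversion formulas are proved in Section~\ref{S:recover}. Section~\ref{S:sphere} treats the spherical geometry and contains the example of divergence.

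\section{Time reversal on a screen}\label{S:screen}

Fix an open ball $D$ that contains the closed $T$-neighborhood of $\Omega$. Let $\E=H_{0}^{1}(D)\times L^{2}(D)$, with the energy norm
\[
\|F\|^{2}=\int_{D}\left(|\nabla F_{1}|^{2}+c^{-2}|F_{2}|^{2}\right)dx .
\]
We use two closed subspaces of $\E$. One is $\E_{\Omega}=H_{0}^{1}(\Omega)\times L^{2}(\Omega)$. The other is the space $\Hs$ of sources, that is, of pairs $(f,0)$ with $f$ supported in $\Omega_{0}$; we identify $(f,0)$ with $f$. The orthogonal projections onto them are $\Pi_{\Omega}$ and $\Pi$. Both annihilate pairs that vanish in $\Omega$. We also set $J(F_{1},F_{2})=(F_{1},-F_{2})$.

Let $U(t)$ be the unitary group on $\E$ of the wave equation in $D$ with the Dirichlet condition on $\partial D$. For a wave $u$ we write $\mathbf{u}(t)=(u(t),u_{t}(t))$. If $F\in\E_{\Omega}$ and $|t|\leq T$, then $\mathbf{p}(t)=U(t)F$ is the free space solution with Cauchy data $F$. We put $\Lambda F=p|_{[0,T]\times S}$, so that $g=\Lambda f$.

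A \emph{screen} is a pair $(\Sigma,\tau)$ with $\Sigma\subset S$ open and $0<\tau\leq T$. Let
\[
H_{\Sigma}=\{\phi\in H_{0}^{1}(D):\ \phi|_{\Sigma}=0\},\qquad\E_{\Sigma}=H_{\Sigma}\times L^{2}(D),
\]
and let $Q_{\Sigma}$ be the orthogonal projection of $\E$ onto $\E_{\Sigma}$. The wave equation off $\Sigma$ is understood in the weak form
\begin{equation}
\frac{d^{2}}{dt^{2}}\int_{D}c^{-2}v\phi\,dx+\int_{D}\nabla v\cdot\nabla\phi\,dx=0,\qquad\phi\in H_{\Sigma}. \label{E:weak}
\end{equation}
The Dirichlet integral on $H_{\Sigma}$ is a closed, densely defined form. Hence the solutions of (\ref{E:weak}) in $C(\R;\E_{\Sigma})$ are given by a unitary group $U_{\Sigma}(t)$.

Given $h=\Lambda F$, let $\psi\in H_{0}^{1}(D)$ minimize the Dirichlet integral among functions equal to $h(\tau,\cdot)$ on $\Sigma$. The time reversed wave is the solution $\mathbf{v}\in C([0,\tau];\E)$ of (\ref{E:weak}) with
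\begin{equation}
v=h\ \text{ on }[0,\tau]\times\Sigma,\qquad\mathbf{v}(\tau)=(\psi,0). \label{E:reversal}
\end{equation}
It is unique, since the difference of two solutions lies in $\E_{\Sigma}$ and vanishes at $t=\tau$. To see that it exists, note that $(\psi,0)=(I-Q_{\Sigma})\mathbf{p}(\tau)$. Therefore
\[
\mathbf{v}=\mathbf{p}-\mathbf{w},\qquad\mathbf{w}(t)=U_{\Sigma}(t-\tau)Q_{\Sigma}\mathbf{p}(\tau),
\]
is a solution. We define the \textbf{screen time reversal} by $\T_{\Sigma,\tau}h=\Pi_{\Omega}\mathbf{v}(0)$. Its error operator on $\E_\Omega$ is
\begin{equation}
M_{\Sigma,\tau}\equiv I-\T_{\Sigma,\tau}\Lambda=\Pi_{\Omega}U_{\Sigma}(-\tau)Q_{\Sigma}U(\tau). \label{E:error}
\end{equation}
This is a product of unitary operators and orthogonal projections, so its norm is at most 1.

Suppose that $\|M_{\Sigma,\tau}F\|=\|F\|$. Then neither projection in (\ref{E:error}) removes anything, so $\psi=0$ and $\mathbf{w}(0)\in\E_{\Omega}$. Thus $\mathbf{v}(\tau)=0$, and $\mathbf{v}(0)$ vanishes outside $\Omega$. By the finite speed of propagation, $v$ also vanishes near $\partial D$. Its restriction to the exterior of $\Omega$, extended by zero, is then a solution of the wave equation in $\R\times(\R^{n}\setminus\overline{\Omega})$ with bounded support. The Fourier transform in $t$ of this solution satisfies the Helmholtz equation in a connected set and vanishes for large $|x|$, so it is zero. Hence $v=0$ on $\Gamma$, and $h=0$ on $[0,\tau]\times\Sigma$. We have proved

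\begin{proposition}\label{T:energy}
For $F\in\E_{\Omega}$ one has $\|M_{\Sigma,\tau}F\|\leq\|F\|$. Equality holds if and only if $\Lambda F=0$ on $[0,\tau]\times\Sigma$, and then $M_{\Sigma,\tau}F=F$.
\end{proposition}

We next describe the action of $M_{\Sigma,\tau}$ at high frequencies. A straight line tangent to $\Gamma$ stays outside $\Omega$, and so it is a ray. Consequently, a ray issued from $\Omega$ that reaches $\Gamma$ crosses it transversally, and by convexity it never returns. We label rays by their position and direction $(x,\theta)\in\Omega\times\Sp^{n-1}$ at $t=0$. A check, as in $\check{\sigma}$ or $\check{\V}$, denotes the reflection $\theta\mapsto-\theta$ of a function or a set.

Let $P=-c^{2}\Delta$ with the Dirichlet condition on $\partial D$. Split Cauchy data as $F=F^{+}+F^{-}$, where $F^{\pm}$ evolves by $e^{\pm it\sqrt{P}}$. For $\sigma\in C_{0}^{\infty}(\Omega\times\Sp^{n-1})$, let $X_{\sigma}$ be a matrix pseudodifferential operator that acts on $F^{\pm}$, modulo smoothing terms, with the symbol $\sigma(x,\mp\xi/|\xi|)$. We choose it with kernel compactly supported in $\Omega\times\Omega$, and linear in $\sigma$ modulo smoothing terms. It is bounded on $\E_\Omega$, and we need three standard facts about it.

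\begin{itemize}
\item The wave with Cauchy data $X_{\sigma}F$ is smooth off the rays issued from $\operatorname{supp}\sigma$ \cite{Hor}.
\item The operator $JX_{\sigma}-X_{\check{\sigma}}J$ is compact, because $J$ interchanges the two half waves.
\item If $f_{j}\to0$ weakly in $\Hs$, then along a subsequence there is a finite positive measure $m$ on $\Omega_{0}\times\Sp^{n-1}$, the microlocal defect measure \cite{Ger}, such that
\begin{equation}
\|f_{j}-X_{\sigma}f_{j}\|^{2}\to\int|1-\sigma|^{2}\,dm\qquad\text{for all }\sigma. \label{E:defect}
\end{equation}
Since $Jf_{j}=f_{j}$, this measure is even in $\theta$.
\end{itemize}

\begin{proposition}\label{T:rays}
(a) If no ray issued from $\operatorname{supp}\sigma$ meets $\overline{\Sigma}$ for $0\leq t\leq\tau$, then $M_{\Sigma,\tau}X_{\sigma}-X_{\sigma}$ is compact.

(b) If every such ray crosses $\Sigma$ at a time in $(0,\tau)$, then $M_{\Sigma,\tau}X_{\sigma}$ is compact.
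\end{proposition}

\begin{proof}
Let $\mathbf{p}(t)=U(t)X_{\sigma}F$. Call a quantity negligible if it is given by a compact operator applied to $F$. In each case we construct $\mathbf{z}\in C([0,\tau];\E_{\Sigma})$ such that $\mathbf{z}(\tau)-\mathbf{p}(\tau)$ is negligible in $\E$, and $z$ satisfies (\ref{E:weak}) with a right hand side that is negligible in $C^{1}([0,\tau];H_{\Sigma}^{\ast})$. By (\ref{E:error}) and the energy estimate, $M_{\Sigma,\tau}X_{\sigma}F-\Pi_{\Omega}\mathbf{z}(0)$ is then negligible. All remainders below are smooth for every $F$, and so they are negligible by the closed graph theorem.

(a) Take $z=(1-\eta)p$, where the smooth function $\eta(t,x)$ equals 1 near $[0,\tau]\times\overline{\Sigma}$ and is supported away from the rays. Then $\eta p$ is smooth, and $\mathbf{z}(0)-X_{\sigma}F$ is negligible.

(b) At time $\tau$ all the rays are outside $\overline{\Omega}$. Let $\eta(x)$ vanish near $\overline{\Omega}$ and equal 1 near their positions at that time. Let $z$ solve the wave equation in $D\setminus\overline{\Omega}$ with zero Dirichlet data and $\mathbf{z}(\tau)=\eta\mathbf{p}(\tau)$, and put $z=0$ in $\Omega$. The singularities of $z$ travel along reflected rays \cite[Chapter 24]{Hor}. As $t$ decreases, they retrace the original rays, reflect transversally at points of $\Sigma$, and meet the boundary nowhere else. So $z$ is smooth up to $\Gamma$ from the outside, except over a fixed compact subset of $\Sigma$.

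Split $\phi\in H_{\Sigma}$ into a part supported near that subset, which vanishes on all of $\Gamma$, and a remainder, to which Green's formula applies. We find that $z$ satisfies (\ref{E:weak}) with the right hand side $-\int_{\Gamma\setminus\Sigma}\phi\,\partial_{n}z$. Here the exterior normal derivative $\partial_n z$ is smooth. Finally, $\Pi_{\Omega}\mathbf{z}(0)=0$.
\end{proof}

\section{Recovering the source from reduced data}\label{S:recover}

\subsection{Reconstruction with one screen}

Let us use the largest screen $(S,T)$, and define
\begin{equation}
Ag=\Pi\T_{S,T}\,g,\qquad K=I-A\Lambda=\Pi M_{S,T}\quad\text{on }\Hs. \label{E:A}
\end{equation}

\begin{theorem}\label{T:main}
\textbf{Reconstruction from reduced data.} Suppose that $(S,T)$ satisfies the visibility condition. Then $\|K\|<1$, and every $f\in\Hs$ is recovered from $g=\Lambda f$ by the series (\ref{E:series}). The error after $N$ terms is at most $\|K\|^{N}\|f\|$.
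\end{theorem}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}
\limsup\|Kf_{j}\|^{2}\leq\tfrac{1}{2}\qquad\text{if }\|f_{j}\|=1\text{ and }f_{j}\to0\text{ weakly}. \label{E:half}
\end{equation}
We may assume that (\ref{E:defect}) holds, with $m$ of total mass 1. Let $\V$ be the set of rays that cross $S$ at a time in $(0,T)$. It is open by transversality. The visibility condition says that $\V\cup\check{\V}$ covers $\Omega_{0}\times\Sp^{n-1}$. Since $m$ is even, $m(\V)\geq1/2$. For $\sigma\in C_{0}^{\infty}(\V)$, Proposition~\ref{T:rays}(b) gives $\limsup\|M_{S,T}f_{j}\|^{2}\leq\int|1-\sigma|^{2}dm$. Letting $\sigma$ increase to the indicator of $\V$, we obtain (\ref{E:half}).

\emph{Step 2.} We show that $\Lambda$ is injective on $\Hs$. For strictly convex $\Gamma$ this is contained in \cite{SU}; the argument below is in the manner of \cite{BLR}. Let $\Omega_{s}$ be the closed $s$-neighborhood of $\Omega_{0}$ in the metric $c^{-2}dx^2$. Let $\mathcal{N}_{s}$ consist of the sources supported in $\Omega_{s}$ whose data vanish on $[0,T-s]\times S$. For small $s$ the visibility condition holds for $\Omega_{s}$ and $(S,T-s)$, by compactness. The corresponding operator $K$ is the identity on $\mathcal{N}_{s}$, so $\mathcal{N}_{s}$ is finite dimensional by (\ref{E:half}). These spaces decrease to $\mathcal{N}_{0}$ as $s\downarrow0$, and hence $\mathcal{N}_{s}=\mathcal{N}_{0}$ for small $s$.

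The source $\cos(s\sqrt{P})f$ generates the wave $(p(t+s)+p(t-s))/2$, and $p$ is even in $t$. So $\cos(s\sqrt{P})$ maps $\mathcal{N}_{0}$ into $\mathcal{N}_{s}=\mathcal{N}_{0}$ for small $s$. If $\mathcal{N}_{0}\neq\{0\}$, these commuting self-adjoint operators have a common eigenvector in it. This is an eigenfunction of $P$ supported in $\Omega_{0}$, which contradicts elliptic unique continuation.

\emph{Step 3.} Suppose that $\|f_{j}\|=1$ and $\|Kf_{j}\|\to1$. Since $\|K\|\leq1$, it follows that $(I-K^{\ast}K)f_{j}\to0$. Any weak limit point $f$ therefore satisfies $\|Kf\|=\|f\|$. By Proposition~\ref{T:energy} and Step~2, $f=0$. This contradicts (\ref{E:half}), so $\|K\|<1$. The sum of the first $N$ terms of (\ref{E:series}) is $f-K^{N}f$.
\end{proof}

For constant speed, every line through a point below a horizontal plane has a half that stays below this plane. We obtain

\begin{corollary}
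Let $c\equiv1$, $S=\{y\in\Gamma:\ y_{n}<d\}$ and $T\geq\operatorname{diam}\Omega$. Then Theorem~\ref{T:main} applies to every compact $\Omega_{0}\subset\Omega\cap\{x_{n}<d\}$.
\end{corollary}

For the unit sphere with $d=\cos\mu$, the formulas of \cite{DK} cover the region $x_{n}<\cos\mu-\sin\mu$. The corollary covers every compact subset of the region $x_{n}<\cos\mu$. For a hemisphere this region is the open half-ball.

\subsection{Reconstruction with a compact error operator}

The operator (\ref{E:A}) recovers only half of a singularity whose ray meets $S$ at just one end. The other half can be recovered by a second pass with the velocity reversed. The difficulty is that the first pass also creates diffracted waves, at the edge of the screen and at the final time. We remove them by averaging.

Suppose that $(S,T)$ satisfies the visibility condition. By compactness we can choose $T'<T$ and a continuous function $\chi:\Gamma\to[0,1]$ supported in $S$, such that $(S',T')$ satisfies it too, where $S'$ is the interior of $\{\chi=1\}$. For $0<\alpha<1$ put
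\[
\Sigma_{\alpha}=\{\chi>\alpha\},\qquad\tau_{\alpha}=T-\alpha(T-T'),\qquad M_{\alpha}=M_{\Sigma_{\alpha},\tau_{\alpha}},
\]
and define
\[
\T=\int_{0}^{1}\T_{\Sigma_{\alpha},\tau_{\alpha}}\,d\alpha,\qquad M=I-\T\Lambda=\int_{0}^{1}M_{\alpha}\,d\alpha .
\]
These integrals exist in the strong sense. Indeed, the projections $Q_{\Sigma_{\alpha}}$ are monotone in $\alpha$, and so are strongly continuous off a countable set. By the Trotter--Kato theorem the same holds for $M_{\alpha}$.

The two-pass time reversal is
\[
A_{2}g=\Pi\left[\T g+\T(g-\Lambda J\T g)\right].
\]
If $g=\Lambda f$, then $g-\Lambda J\T g=\Lambda JMf$, because $Jf=f$. Since also $\Pi J=\Pi$, the error operator is
\[
K_{2}\equiv I-A_{2}\Lambda=\Pi MJM\quad\text{on }\Hs.
\]

\begin{theorem}\label{T:compact}
Under the visibility condition, $K_{2}$ is compact and $\|K_{2}\|<1$. In particular, $f=\sum_{j\geq0}K_{2}^{j}A_{2}g$ for every $f\in\Hs$.
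\end{theorem}

\begin{proof}
Let $f_{j}\to0$ weakly in $\Hs$. To prove compactness it suffices to show that $MJMf_{j}\to0$ along a subsequence, so we may assume (\ref{E:defect}).

Let $\V'$ be the open set of rays that cross $S'$ at a time in $(0,T')$. Then $\V'\cup\check{\V}'$ carries $m$. For a fixed $\alpha$, consider two disjoint open subsets of $\V'\cup\check{\V}'$. The set $O_{1}$ consists of the rays that miss $\overline{\Sigma_{\alpha}}$ for $0\leq t\leq\tau_{\alpha}$. The set $O_{2}$ consists of those that cross $\Sigma_{\alpha}$ at a time in $(0,\tau_{\alpha})$. Since $\V'\subset O_{2}$, we have $O_{1}\subset\check{\V}'$.

A ray that belongs to neither set leaves $\Omega$ at the time $\tau_{\alpha}$, or at a point where $\chi=\alpha$. For a given ray this happens for at most two values of $\alpha$. As $m$ is finite, $O_{1}\cup O_{2}$ has full measure for all but countably many $\alpha$.

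Fix such an $\alpha$, and let $\varepsilon>0$. Choose $\sigma_{i}\in C_{0}^{\infty}(O_{i})$ with $\int|1-\sigma_{1}-\sigma_{2}|^{2}dm<\varepsilon^{2}$. By (\ref{E:defect}) and Proposition~\ref{T:rays},
\[
\limsup\|M_{\alpha}f_{j}-X_{\sigma_{1}}f_{j}\|\leq\varepsilon .
\]
The function $\check{\sigma}_{1}$ is supported in $\V'$, so Proposition~\ref{T:rays}(b) applies to it for every screen of the family. By dominated convergence,
\[
MJX_{\sigma_{1}}f_{j}=MX_{\check{\sigma}_{1}}f_{j}+o(1)\to0 .
\]
Since $\|M\|\leq1$ and $\varepsilon$ is arbitrary, $MJM_{\alpha}f_{j}\to0$. Integration in $\alpha$ gives $MJMf_{j}\to0$.

A compact operator attains its norm. If $\|K_{2}f\|=\|f\|$, then $\|M_{\alpha}f\|=\|f\|$ for almost every $\alpha$. By Proposition~\ref{T:energy} the data vanish on $[0,T']\times S'$. Theorem~\ref{T:main}, applied to $(S',T')$, gives $f=0$. Hence $\|K_2\|<1$.
\end{proof}

\subsection{Remarks on sharpness and implementation}

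The visibility condition in Theorem~\ref{T:main} is sharp up to the borderline case. Suppose that a ray $(x_{0},\theta_{0})$, with $x_{0}$ in the interior of $\Omega_{0}$, misses $\overline{S}$ for $|t|\leq T$. Take normalized wave packets $f_{j}$ with defect measure concentrated at $(x_{0},\pm\theta_{0})$. Proposition~\ref{T:rays}(a) gives $Kf_{j}-f_{j}\to0$, so $\|K^{N}\|=1$ for all $N$.

The series of Theorem~\ref{T:main} is the iteration $f_{N+1}=f_{N}+A(g-\Lambda f_{N})$, $f_{0}=0$. Each step needs one forward wave solution, one backward wave solution and two elliptic solutions. There is no step size or cut-off to choose. By (\ref{E:half}), the essential norm of $K$ is at most $1/\sqrt{2}$ in every visible geometry. We have no explicit bound for $\|K\|$ itself.

\section{Spherical geometry: divergence of the cut-off series}\label{S:sphere}

In this section $n=3$, and $\Omega$ is a ball centered at the origin. Fix a smooth function $\chi:\Sp^{2}\to[0,1]$ that equals 1 near a closed hemisphere but is not identically 1. The set where $\chi\neq1$ may be arbitrarily small. We regard $\chi$ as a function on $\Gamma$.

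The cut-off method of \cite{QSUZ} solves the wave equation in $(0,T)\times\Omega$ with
\[
v=\chi p\ \text{ on }\Gamma,\qquad\Delta v(T)=0,\qquad v_{t}(T)=0 .
\]
Put $B_{T}f=\Pi v(0)$. The projection keeps the iterates in the region where visibility is assumed. The cut-off series is
\begin{equation}
\sum_{j=0}^{\infty}(I-B_{T})^{j}B_{T}f, \label{E:cutoff}
\end{equation}
and its partial sums are $f-(I-B_{T})^{N}f$.

\begin{theorem}\label{T:diverge}
There exist a ball $\Omega$, a closed ball $\Omega_{0}\subset\Omega$, and a smooth, radial, non-trapping speed equal to 1 outside $\Omega$, such that the following holds for all large $T$. The interior of $\{\chi=1\}$ and the time $T-1$ satisfy the visibility condition, but $I-B_{T}$ has an isolated simple eigenvalue of modulus greater than 1. Hence (\ref{E:cutoff}) diverges exponentially for every $f$ outside a closed hyperplane of $\Hs$. The same is true if the data are also multiplied by $\beta(t-T)$, where $\beta$ is a fixed smooth function equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$.
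\end{theorem}

The medium will have a radial mode that leaks very slowly, so that the data contain a long, faint tone. We tune this tone to the frequency of a dipole Dirichlet mode of $\Omega$. The cut-off couples the two modes, and time reversal then drives the dipole at resonance. The example uses a large contrast in $c$. It does not decide the case of constant speed, nor that of the series without the projection.

\subsection{Expression for the operator}

We describe a radial speed by the function $a=r/c$ of the travel time $\rho$ from the origin. Let $b>2$, and let $a(\rho)$ be smooth, with $a'>0$, $a=\rho$ on $[0,1]$, and $a'=1$ near $[b,\infty)$. Define $r(\rho)$ by $dr/r=d\rho/a$ with $r=\rho$ on $[0,1]$, and put $c=r/a$ and $\Omega=\{\rho<b\}$. Then $c=1$ for $|x|\leq1$, and $c$ is constant outside $\Omega$. A dilation of space makes this constant equal to 1 without affecting the theorem, so we do not normalize it. The set $\Omega_0$ will lie in $\{|x|<1/16\}$.

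The metric $c^{-2}dx^{2}$ equals $d\rho^{2}+a^{2}d\theta^{2}$, and it is non-trapping because $a'>0$. We use Vainberg's local decay theorem \cite[Chapter X]{Va} (see also \cite{Hr}). For a non-trapping speed in $\R^{3}$, it provides $t_{0},\epsilon>0$ such that each derivative of $p$ is $O(e^{-\epsilon t}\|f\|)$ on $\overline{\Omega}$ for $t\geq t_{0}$.

Write functions as $u=(ar)^{-1/2}\sum_{k}u_{k}(\rho)$, where $u_{k}$ takes values in the spherical harmonics of degree $k$. Let $\pi_{k}$ be the projection onto these harmonics, and let $|\cdot|$ denote the $L^{2}(\Sp^{2})$ norm. This expansion is unitary on $L^{2}(c^{-2}dx)$, and it turns $-c^{2}\Delta$ into
\[
P_{k}=-\partial_{\rho}^{2}+V+q,\qquad V=\frac{(\sqrt{a})''}{\sqrt{a}},\qquad q=\frac{\nu^{2}}{a^{2}},\qquad\nu=k+\tfrac{1}{2}.
\]
In terms of $y=w/\sqrt{a}$,
\begin{equation}
(P_{k}w,w)=\int(y'^{2}+qy^{2})\,a\,d\rho,\qquad(w,w)=\int y^{2}a\,d\rho. \label{E:form}
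\end{equation}

For $\lambda>0$, let $w_{k}(\rho,\lambda)$ solve $P_{k}w=\lambda^{2}w$ and be a positive multiple of $\rho j_{k}(\lambda\rho)$ on $[0,1]$, normalized by $\int_{0}^{1}w_{k}^{2}d\rho=1$. For $\rho\geq b$ the outgoing solution is $H_{k}(\lambda a)$, where $H_{k}(x)=xh_{k}^{(1)}(x)$. Here $j_k$ and $h_k^{(1)}$ are the spherical Bessel and Hankel functions. Put
\[
N_{k}=\lambda\frac{H_{k}'}{H_{k}}(\lambda a(b)),\qquad D_{k}(\lambda)=w_{k}'(b,\lambda)-N_{k}w_{k}(b,\lambda).
\]
The transform $\int_{0}^{\infty}p_{k}e^{i\lambda t}dt$ is the outgoing solution of $(P_{k}-\lambda^{2})u=-i\lambda f_{k}$. Its value at $b$ is $-i\lambda(f_{k},w_{k})/D_{k}$. So the sine transform of $g_{k}(t)=p_{k}(t,b)$ is
\begin{equation}
G_{k}(\lambda)\equiv\int_{0}^{\infty}g_{k}(t)\sin\lambda t\,dt=-\lambda\operatorname{Re}\left(\frac{1}{D_{k}(\lambda)}\right)(f_{k},w_{k}). \label{E:sine}
\end{equation}
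In this section $g=\sum g_{k}$ and $G=\sum G_{k}$.

Let $\varphi_{l,j}$ be the normalized eigenfunctions of $P_{l}$ on $(0,b)$ with $\varphi_{l,j}(b)=0$, and let $\omega_{l,j}^{2}$ be the eigenvalues. We call the numbers $\omega_{l,j}>0$ the Dirichlet frequencies of degree $l$. The coefficient $\hat{v}=(v_{l},\varphi_{l,j})$ satisfies
\[
\hat{v}''+\omega_{l,j}^{2}\hat{v}=-\varphi_{l,j}'(b)\,\pi_{l}\chi g,\qquad\hat{v}(T)=-\omega_{l,j}^{-2}\varphi_{l,j}'(b)\,\pi_{l}\chi g(T),\qquad\hat{v}'(T)=0 .
\]
Since $g(0)=0$, this gives
\begin{equation}
\hat{v}(0)=-\frac{\varphi_{l,j}'(b)}{\omega_{l,j}^{2}}\int_{0}^{T}\pi_{l}\chi g_{t}\cos\omega_{l,j}t\,dt,\qquad\|v(0)\|^{2}=\sum_{l,j}\omega_{l,j}^{2}|\hat{v}(0)|^{2}. \label{E:coeff}
\end{equation}

To sum such series we use the bound
\begin{equation}
\sum_{j:\ \omega_{l,j}\in[i,i+1]}\varphi_{l,j}'(b)^{2}\leq C(1+i)^{2},\qquad i=0,1,2,\dots, \label{E:flux}
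\end{equation}
in which $C$ depends only on bounds for $a'/a$ and $V$ on $[b-1,b]$. To prove it, let $w$ be a unit vector in the span of these eigenfunctions. Then $P_{l}w=i^{2}w+u$ with $\|u\|_{L^2}\leq2i+1$. By (\ref{E:form}), $\int_{b-1}^{b}(w'^{2}+qw^{2})\leq C(1+i)^{2}$. With $\eta=\rho-b+1$,
\[
w'(b)^{2}=\int_{b-1}^{b}\left[w'^{2}-\left(\eta(q-i^{2})\right)'w^{2}+2\eta w'(Vw-u)\right]d\rho\leq C(1+i)^{2}.
\]
Taking the supremum over $w$ gives (\ref{E:flux}).

The sum over $i$ of the squared suprema of a function on $[i,i+1]$ is bounded by a constant times its squared $H^{1}$ norm. So (\ref{E:flux}) and Plancherel's theorem show that replacing $T$ by $\infty$ in (\ref{E:coeff}) changes $v(0)$ by a term of squared norm at most $C\int_{T}^{\infty}(1+t^{2})|g_{t}|^{2}dt$. With the factor $\beta(t-T)$, the bound is $C\int_{T-1}^{\infty}(1+t^{2})(|g|^{2}+|g_{t}|^{2})dt$. By local decay, both are $o(1)\|f\|^2$. We have proved

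\begin{proposition}\label{T:limit}
For a fixed medium, $\|B_{T}-B_{\infty}\|\to0$ as $T\to\infty$, with or without the factor $\beta$, where
\begin{equation}
B_{\infty}f=-\Pi\,(ar)^{-1/2}\sum_{k,l,j}\frac{\varphi_{l,j}'(b)}{\omega_{l,j}}\,\varphi_{l,j}(\rho)\,\pi_{l}\chi G_{k}(\omega_{l,j}). \label{E:Binf}
\end{equation}
\end{proposition}

\subsection{Choice of the medium}

Let $\kappa=7$. We start from profiles on the whole half-line that are multiples of $e^{2\kappa\rho}$ for large $\rho$. Then $V=\kappa^{2}$ for large $\rho$, and the essential spectrum of $P_{k}$ is $[\kappa^{2},\infty)$. Let $\lambda_{k,j}^{2}$ be the $j$-th min-max value of (\ref{E:form}). Expanding $\int(y'+\kappa y)^{2}e^{2\kappa\rho}d\rho\geq0$ gives, for $y$ vanishing at large $\rho$,
\begin{equation}
\int_{\rho_{0}}^{\infty}y'^{2}e^{2\kappa\rho}d\rho\geq\kappa^{2}\int_{\rho_{0}}^{\infty}y^{2}e^{2\kappa\rho}d\rho. \label{E:Hardy}
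\end{equation}

For $0\leq h\leq5$, consider the profile equal to $\min(\rho,1)$ for $\rho\leq1+h$, and to $e^{2\kappa(\rho-1-h)}$ afterwards. Test functions supported in $[0,1]$ give $\lambda_{0,2}\leq2\pi$ and $\lambda_{1,1}<4.5$. So both numbers correspond to eigenvalues below $\kappa^2$.

For $h=0$, by (\ref{E:Hardy}), $\lambda_{0,2}$ is at least the second frequency of the problem on $(0,1)$ with $y'(1)=0$. This is the second positive root of $\tan\lambda=2\lambda$, which exceeds $4.6$. For $h=5$, test functions supported in $[1,6]$ give $\lambda_{0,2}^{2}\leq1/4+(2\pi/5)^{2}<2$. On the other hand, $\lambda_{1,1}^{2}\geq9/4$, by (\ref{E:Hardy}) and because $a\leq1$ on $[0,6]$. Thus
\begin{equation}
\lambda_{0,2}>\lambda_{1,1}\ \text{ for }h=0,\qquad\lambda_{0,2}<\lambda_{1,1}\ \text{ for }h=5. \label{E:cross}
\end{equation}
By (\ref{E:form}), these inequalities survive a uniformly small relative change of $a$. So they hold for a family $a_{h}(\rho)$, smooth in both variables, with $a_{h}'>0$, $a_{h}=\rho$ on $[0,1]$, and $a_{h}$ a multiple of $e^{2\kappa\rho}$ for $\rho\geq7$.

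Let $0<\lambda<\kappa$ and $\mu=\mu(\lambda)=\sqrt{\kappa^{2}-\lambda^{2}}$. For the profile $a_h$ and $\rho\geq7$,
\[
w_{k}=\alpha_{k}(\lambda)e_{+}+\beta_{k}(\lambda)e_{-},
\]
where the solution $e_{\pm}$ is $e^{\pm\mu\rho}$ times a convergent power series in $e^{-4\kappa\rho}$ with constant term 1. The coefficients $\alpha_k$, $\beta_k$ are smooth in $\lambda$ and $h$. The zeros of $\alpha_{k}$ are the numbers $\lambda_{k,j}<\kappa$. At such a zero, integration of $(w\,\partial_{\lambda}w'-w'\partial_{\lambda}w)'=-2\lambda w^{2}$ gives
\begin{equation}
\mu\,\beta_{k}\,\partial_{\lambda}\alpha_{k}=-\lambda\int_{0}^{\infty}w_{k}^{2}\,d\rho<0. \label{E:slope}
\end{equation}
So the zeros are simple, and $\alpha_{k}/\beta_{k}$ decreases near them.

We now stop the exponential growth at a large distance $L$. Take a smooth function $\zeta$ with values in $[0,1]$, equal to 1 on $(-\infty,0]$ and to 0 on $[s_{0},\infty)$. Define $a$ by $a(0)=0$ and
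\[
a'(\rho)=\zeta(\rho-L)\,a_{h}'(\rho)+1-\zeta(\rho-L).
\]
For bounded $s$ we have $a(L+s)/a(L)=\bar{a}(s)+O(e^{-2\kappa L})$, together with all derivatives, where $\bar{a}(s)=1+\int_{0}^{s}2\kappa\zeta(u)e^{2\kappa u}du$. Let $E_{\pm}(s,\lambda)$ be the solutions of
\[
E''=\left((\sqrt{\bar{a}})''/\sqrt{\bar{a}}-\lambda^{2}\right)E
\]
that equal $e^{\pm\mu s}$ for $s\leq0$. For $k\leq2$, bounded $s$, and $\lambda$ in a compact subset of $(0,\kappa)$,
\begin{equation}
w_{k}(L+s)=\alpha_{k}e^{\mu L}\left(E_{+}(s)+O(e^{-2\kappa L})\right)+\beta_{k}e^{-\mu L}\left(E_{-}(s)+O(e^{-2\kappa L})\right), \label{E:outer}
\end{equation}
and this may be differentiated in $s$.

The function $y=E_{+}/\sqrt{\bar{a}}$ solves $(\bar{a}y')'=-\lambda^{2}\bar{a}y$ with $y(0)=1$ and $|y'(0)|\leq\kappa$. We fix $s_{0}$ so small that it is positive on $[0,s_{0}]$ for all $\lambda<\kappa$. Beyond $s_{0}$, $E_{+}$ is a sinusoid, so it has a first zero $\bar{s}(\lambda)>s_{0}$. At this zero $E_{+}'<0$. Also $E_{-}<0$ there, because $E_{+}'E_{-}-E_{+}E_{-}'=2\mu$. Fix $\xi>0$ so large that
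\begin{equation}
|\xi E_{+}'+E_{-}'|\geq1\quad\text{at }s=\bar{s}(\lambda),\qquad\text{for }\lambda=\lambda_{0,2}\text{ and all }h. \label{E:xi}
\end{equation}

We can now tune the medium. By (\ref{E:slope}), for large $L$ the equation $\alpha_{0}/\beta_{0}=\xi e^{-2\mu L}$ has a unique root near $\lambda_{0,2}$. Likewise, $\alpha_{1}/\beta_{1}=e^{-\mu L}/L$ has a unique root near $\lambda_{1,1}$. These roots are continuous in $h$, and they tend uniformly to $\lambda_{0,2}$ and $\lambda_{1,1}$. By (\ref{E:cross}) they coincide for some $h=h_{L}$, which we choose. Denote the common root by $\lambda_{\ast}$, and put $\delta=e^{-\mu(\lambda_{\ast})L}$. Then
\begin{equation}
\frac{\alpha_{0}}{\beta_{0}}(\lambda_{\ast})=\xi\delta^{2},\qquad\frac{\alpha_{1}}{\beta_{1}}(\lambda_{\ast})=\frac{\delta}{L},\qquad\lambda_{0,2}-\lambda_{\ast}\asymp\delta^{2},\qquad\lambda_{1,1}-\lambda_{\ast}\asymp\frac{\delta}{L}, \label{E:tuned}
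\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Finally, let $b=L+s_{1}$ be the first zero of $w_{1}(\cdot,\lambda_{\ast})$ beyond $L$.

From now on $L\to\infty$ along a sequence for which $h_{L}$ converges. Then $\lambda_{\ast}\to\lambda_{\infty}$, the common value of $\lambda_{0,2}$ and $\lambda_{1,1}$ for the limiting $h$. By (\ref{E:outer}), $s_{1}\to\bar{s}(\lambda_{\infty})>s_0$, so $a'=1$ near $[b,\infty)$ as required. We write $\bar{E}_{\pm}$, $\bar{E}_{\pm}'$ for the values at $(\bar{s}(\lambda_{\infty}),\lambda_{\infty})$. The constants $C$ below do not depend on $L$, $k$, $\lambda$ or $f$. This applies to (\ref{E:flux}) as well, since $a'/a$ and $V$ are uniformly bounded on $[1,b]$.

\begin{proposition}\label{T:spectrum}
For large $L$, all Dirichlet frequencies exceed a fixed $\lambda_{-}>0$, and $\omega_{1,1}=\lambda_{\ast}$. Every other Dirichlet frequency either exceeds $\lambda_{\ast}+\delta$, or has degree 0 and is less than $\lambda_{\ast}$.
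\end{proposition}

\begin{proof}
The lower bound follows from (\ref{E:form}). Indeed, $q\geq1/C$ on $(0,7]$, and (\ref{E:Hardy}) applies on $[7,b]$, where $a\asymp e^{2\kappa\rho}$.

Since $\lambda_{\ast}<\lambda_{1,1}$, the function $w_{1}(\cdot,\lambda_{\ast})$ is positive on $(0,L]$, and so on $(0,b)$. Hence $\omega_{1,1}=\lambda_{\ast}$. The equation $w_{1}(b,\lambda_{\ast})=0$, with (\ref{E:outer}) and (\ref{E:tuned}), gives
\[
E_{+}(s_{1},\lambda)=\delta L\left(|\bar{E}_{-}|+o(1)\right)
\]
at $\lambda=\lambda_{\ast}$. This remains true on $I=[\lambda_{\ast},\lambda_{\ast}+\delta]$, where $E_{+}$ varies by $O(\delta)$. So, by (\ref{E:outer}), a Dirichlet frequency in $I$ of degree $k\leq1$ must satisfy
\[
\alpha_{k}/\beta_{k}=(1+o(1))\,\delta/L .
\]

For $k=0$ this is impossible, because $\alpha_{0}/\beta_{0}\leq\xi\delta^{2}$ on $I$. For $k=1$ it implies that the growing part of $w_{1}$ has $L^{2}$ norm $O(1/L)$ on $(7,b)$. So the eigenfunction, extended by zero, converges in $L^{2}$ to the eigenfunction $w_{1}(\cdot,\lambda_{\infty})$ of the limiting half-line problem. Two such functions cannot be orthogonal, so $\lambda_{\ast}$ is the only frequency of degree 1 in $I$.

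For $k=2$ and $\lambda=\lambda_{\ast}+\delta$, the difference $\lambda_{2,1}-\lambda$ is bounded below. Thus $w_{2}>0$ on $(0,L]$ and $\alpha_{2}\geq1/C$. Also $E_{+}\geq\delta L/C$ on $[0,s_{1}]$, so $w_{2}>0$ on $[L,b]$ by (\ref{E:outer}). Hence $\omega_{2,1}>\lambda_{\ast}+\delta$. The frequencies increase with the degree, which completes the proof.
\end{proof}

\subsection{Estimates off the resonance}

Fix $\lambda_{+}>\lambda_{\infty}$ that is less than $\lambda_{0,3}$, $\lambda_{1,2}$ and $\lambda_{2,1}$ for the limiting $h$. We take it so close to $\lambda_{\infty}$ that $\mu_{+}\equiv\mu(\lambda_{+})>\mu(\lambda_{\infty})/2$. Define
\[
R_{k}(\lambda)=|(f_{k},w_{k})|\quad\text{if }\nu\leq\lambda/4,\qquad R_{k}(\lambda)=\nu^{2}|(f_{k},w_{k})|\quad\text{if }\nu>\lambda/4 .
\]

\begin{proposition}\label{T:bounds}
Let $f$ be supported in $\{|x|<1/16\}$, and let $\lambda$ be a Dirichlet frequency of any degree. Unless $k=0$ and $\lambda\leq\lambda_{\ast}$,
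\begin{equation}
|G_{k}(\lambda)|\leq Ce^{\mu_{+}L}R_{k}(\lambda). \label{E:G}
\end{equation}
Moreover,
\begin{equation}
\sum_{i\geq0}(1+i)^{2}\sum_{k}\sup_{[i,i+1]}R_{k}^{2}\leq C\|f\|^{2}. \label{E:R}
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda\geq\lambda_{-}$, $w=w_{k}$ and $[w]^{2}=w'^{2}+\lambda^{2}w^{2}$. The function
\[
Y=a^{2}y'^{2}+(\lambda^{2}a^{2}-\nu^{2})y^{2}
\]
satisfies $Y(0)=0$ and $Y'=2\lambda^{2}a'w^{2}$. Thus $Y(1)=2\lambda^2$, and
\begin{equation}
2\lambda^{2}\leq Y\leq Ca[w]^{2}\qquad\text{on }[1,b]. \label{E:Sonin}
\end{equation}
We also use the formula $|H_{k}(x)|^{2}=\sum_{i=0}^{k}c_{i}x^{-2i}$, in which $c_{0}=1$ and $0<c_{i}\leq\nu^{2i}$ \cite[\S10.49(iv)]{DLMF}. Together with the Wronskian, it gives
\begin{equation}
-\frac{k}{x}\leq\operatorname{Re}\frac{H_{k}'}{H_{k}}\leq0,\qquad\operatorname{Im}\frac{H_{k}'}{H_{k}}=\frac{1}{|H_{k}|^{2}},\qquad1\leq|H_{k}|^{2}\leq
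\begin{cases}
k+1, & x\geq\nu,\\
4/3, & x\geq2\nu.
\end{cases}
\label{E:Hankel}
\end{equation}

\emph{Case 1: $\lambda\geq\lambda_{+}$ or $k\geq2$.} We first show that
\begin{equation}
[w]^{2}(b)\geq\frac{\lambda^{2}e^{-2\mu_{+}L}}{C(1+\nu/\lambda)}. \label{E:amp}
\end{equation}
Let $Z=\max(\lambda^{2}-\kappa^{2},0)+\mu_{+}^{2}$, so that $Z\asymp\lambda^{2}$. If $q(L)>Z/2$, then $a(b)\leq C\nu/\lambda$, and (\ref{E:amp}) follows from (\ref{E:Sonin}).

Otherwise let $\rho_{1}$ be the first point of $[7,L]$ where $q\leq Z/2$. Then $a(\rho_{1})\leq C(1+\nu/\lambda)$. On $[\rho_{1},b]$ the function $W=w'^{2}+(Z-q)w^{2}$ is comparable to $[w]^{2}$. Since $q'\leq0$,
\[
W'=2(V-\lambda^{2}+Z)ww'-q'w^{2}\geq-\frac{|V-\lambda^{2}+Z|}{\sqrt{Z-q}}\,W .
\]
The coefficient is bounded, so $W(b)\geq W(L)/C$.

If $\lambda\geq\lambda_{+}$, then on $[\rho_{1},L]$ the numerator is at most $2\mu_{+}^{2}$, and the coefficient is at most $2\mu_{+}(1+q/Z)$. The integral of $q/Z$ over this interval is bounded. Hence $W(L)\geq e^{-2\mu_{+}L}W(\rho_{1})/C$, and (\ref{E:Sonin}) at $\rho_{1}$ gives (\ref{E:amp}).

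If $\lambda<\lambda_{+}$ and $k\geq2$, then by Sturm comparison $w/w_{2}(\cdot,\lambda_{+})$ is positive and nondecreasing on $(0,L]$. By our normalization it is at least 1 at $\rho=1$. So $w(L)\geq w_{2}(L,\lambda_{+})\geq1/C$, because $\alpha_2(\lambda_+)\geq1/C$. Again (\ref{E:amp}) follows.

Now put $x=\lambda a(b)$. If $x\geq\nu$, then (\ref{E:Hankel}) gives $[w](b)\leq C|H_{k}(x)|^{2}|D_{k}|$. If $x<\nu$, then $y$ and $y'$ are positive on $(0,b]$. In that case (\ref{E:Hankel}) and (\ref{E:Sonin}) give
\[
|D_{k}|^{2}\geq w'(b)^{2}\geq Y(b)/a(b)\geq2\lambda^{3}/\nu .
\]
Thus $\lambda/|D_{k}|$ is at most $Ce^{\mu_{+}L}$ for $\nu\leq\lambda/4$, and at most $C\nu^{2}e^{\mu_{+}L}$ for $\nu>\lambda/4$. With (\ref{E:sine}) this proves (\ref{E:G}).

\emph{Case 2: $\lambda<\lambda_{+}$ and $k\leq1$.} By (\ref{E:Hankel}) and (\ref{E:outer}), $|\alpha_{k}|e^{\mu L}\leq C[w](b)\leq C|D_{k}|$. The zeros of $\alpha_{0}$ in $(0,\lambda_{+}]$ are $\lambda_{0,1}$ and $\lambda_{0,2}$, and the only zero of $\alpha_{1}$ there is $\lambda_{1,1}$. They are simple.

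If $\lambda\geq\lambda_{\ast}+\delta$, then $|\alpha_{k}|\geq\delta/C$ by (\ref{E:tuned}). So $|D_{k}|^{-1}\leq C\delta^{-1}e^{-\mu_{+}L}\leq Ce^{\mu_{+}L}$. If $k=1$ and $\lambda\leq\lambda_{\ast}$, then $|\alpha_{1}|\geq\delta/(CL)$ and $e^{\mu L}\geq1/\delta$, so $|D_{1}|^{-1}\leq CL$. By Proposition~\ref{T:spectrum}, this completes the proof of (\ref{E:G}).

\emph{Proof of (\ref{E:R}).} Suppose that $\nu>\lambda/4$. On $(0,1/8]$ we have $(\rho\partial_{\rho})^{2}y=(\nu^{2}-\lambda^{2}\rho^{2})y$, and the coefficient is at least $3\nu^{2}/4$. Since $\rho y'/y\to\nu$ as $\rho\to0$, it follows that $\rho y'/y\geq\nu/2$ there. Thus $w(2\rho)\geq2^{\nu/2}w(\rho)$ for $\rho\leq1/16$, and $R_{k}\leq C\nu^{2}2^{-\nu/2}\|f\|$. These terms have $i<4\nu$, so their sum obeys (\ref{E:R}).

Suppose that $\nu\leq\lambda/4$. On $[0,1]$ write $w=\gamma u(\lambda\rho)$, where $u(x)=xj_{k}(x)$. The Wronskian of $u$ and $H_{k}$ has modulus 1, so $u^{2}+u'^{2}\geq1/C$ at $x=\lambda$ by (\ref{E:Hankel}). The identity $Y(1)=2\lambda^{2}$ then gives $\gamma\leq C$. Hence $R_{k}(\lambda)\leq C\lambda|\pi_{k}\hat{f}(\lambda\,\cdot)|$, where $\hat{f}$ is the Fourier transform in $\R^{3}$. Estimating suprema by $H^{1}$ norms in $\lambda$, we bound the sum of these terms by
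\[
C\int_{\R^3}|z|^{2}\left(|\hat{f}(z)|^{2}+|\nabla\hat{f}(z)|^{2}\right)dz\leq C\|f\|^{2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:diverge}}

The function $1-\chi$ is nonnegative, nonzero, and supported in an open hemisphere. So $\pi_{1}\chi(\theta)=e\cdot\theta$ for some vector $e\neq0$. Let $\Omega_{0}$ be a closed ball in $\{|x|<r_{0},\ e\cdot x>0\}$, where $r_{0}\leq1/16$.

A ray that passes at distance $d\leq r_{0}$ from the origin sweeps the angle
\[
2\arccos d+2\int_{1}^{b}\frac{d}{a\sqrt{a^{2}-d^{2}}}\,d\rho=\pi+O(r_{0})
\]
between its two exit points, uniformly in $L$. These points are thus nearly antipodal. We fix $r_{0}$ so small that one of them always lies in the interior of $\{\chi=1\}$. The visibility condition then holds for large $T$.

We split the sum (\ref{E:Binf}) into three parts.

The first part consists of the terms with $k=l=0$. If $\chi$ is replaced by 1, the whole sum before projection equals $f$, because $p$ itself solves the backward problem and decays. So the first part is $\Pi$ applied to the radial part of $f$, times the mean value of $\chi$. Its norm is at most $\|f\|$.

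The second part is the single term with $k=0$, $l=1$, $j=1$. By (\ref{E:sine}) it equals
\[
\varphi_{1,1}'(b)\operatorname{Re}\left(\frac{1}{D_{0}(\lambda_{\ast})}\right)(f_{0},w_{0})\ \Pi\left[(ar)^{-1/2}\varphi_{1,1}(\rho)\,e\cdot\theta\right].
\]
Here $\varphi_{1,1}$ is $w_{1}(\cdot,\lambda_{\ast})$ divided by its $L^{2}(0,b)$ norm. This norm has a positive limit, as shown in the proof of Proposition~\ref{T:spectrum}. Since $N_{0}=i\lambda$, formulas (\ref{E:outer}) and (\ref{E:tuned}) give
\[
w_{1}'(b,\lambda_{\ast})=\frac{\beta_{1}}{L}\left(\bar{E}_{+}'+o(1)\right),\qquad D_{0}(\lambda_{\ast})=\beta_{0}\delta\left(\xi\bar{E}_{+}'+\bar{E}_{-}'-i\lambda_{\infty}\bar{E}_{-}+o(1)\right).
\]
The numbers $\beta_{0}$ and $\beta_{1}$ have nonzero limits. In view of (\ref{E:xi}), the second part is $\gamma_{L}(\mathcal{B}+o(1))f$, with $o(1)$ in operator norm. Here $|\gamma_{L}|\asymp1/(\delta L)$, and
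\[
\mathcal{B}f=\left(\int f(x)j_{0}(\lambda_{\infty}|x|)\,dx\right)\Phi .
\]
The function $\Phi\in\Hs$ is the projection of $j_{1}(\lambda_{\infty}|x|)\,e\cdot x/|x|$. That is,
\[
-\Delta\Phi=\lambda_{\infty}^{2}\,j_{1}(\lambda_{\infty}|x|)\frac{e\cdot x}{|x|}\quad\text{in }\Omega_{0},\qquad\Phi=0\quad\text{on }\partial\Omega_{0}.
\]
Since $\lambda_{\infty}r_{0}<\pi$, both Bessel functions are positive on $\Omega_{0}$. By the maximum principle, $\Phi>0$ inside $\Omega_{0}$. So the rank one operator $\mathcal{B}$ has a nonzero eigenvalue.

The third part consists of all remaining terms. By Proposition~\ref{T:spectrum}, the bound (\ref{E:G}) applies to each of them. The component of $\chi$ of degree $i$ couples degrees $k$ and $l$ only if $|k-l|\leq i$. As $\chi$ is smooth, $\|\pi_{l}\chi\pi_{k}\|\leq C(1+|k-l|)^{-2}$. By (\ref{E:flux}), Young's inequality and (\ref{E:R}), the squared norm of the third part is at most
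\[
Ce^{2\mu_{+}L}\sum_{i}(1+i)^{2}\sum_{l}\left(\sum_{k}\frac{\sup_{[i,i+1]}R_{k}}{(1+|k-l|)^{2}}\right)^{2}\leq Ce^{2\mu_{+}L}\|f\|^{2}.
\]

Since $\mu_{+}<\mu(\lambda_{\infty})$, we have $e^{\mu_{+}L}=o(|\gamma_{L}|)$. Therefore $B_{\infty}/\gamma_{L}\to\mathcal{B}$ in norm. It follows that $B_{\infty}$ has an isolated simple eigenvalue whose modulus tends to infinity with $L$. Fix $L$ so that this modulus exceeds 3. By Proposition~\ref{T:limit}, for all large $T$ the operator $B_{T}$ has an isolated simple eigenvalue $z$ with $|z|>2$, and so $|1-z|>1$. Then $(I-B_{T})^{N}f$ grows exponentially, unless $f$ lies in the kernel of the corresponding rank one spectral projection. \qed

\end{document}
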